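# Multifractal moments of the transmittance and the localization length of imperfect Fibonacci δ-function potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Fibonacci array of δ-function potentials with random defects of concentration $c$ and strength $\varepsilon$. At every energy $E=k^2$ with $\sin k\ne0$ in the spectrum of the perfect chain, we prove that the localization length is governed by the moments of the perfect chain's transmittance of orders between $-2$ and $0$. For defects of mean zero this determines the length up to subpolynomial factors, uniformly in $c$ and $\varepsilon$. For dilute defects of any mean we also find the leading coefficient. When the trace-map orbit has a limiting distribution, the inverse length is $(\kappa+o(1))\,c\log(1/c)$, where $2\kappa$ is the exponent of the typical transmittance. We show that $\kappa>0$ unless that distribution sits on the six-cycle, in which case all the exponents have a closed form.

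## I. INTRODUCTION

The Fibonacci chain is the standard one-dimensional model of a quasicrystal. Its trace map [1] leads to a Cantor spectrum [2] and to transfer matrices that grow at most as a power of the length [3]. The spectral theory is now well developed, both on the lattice [4,5] and in the continuum [6]. The states are critical, and at special energies their multifractal exponents and resistance are known exactly [7,8].

Thakur and Biswas [9] applied multifractal analysis to the size dependence of the transmittance of a Fibonacci array of δ-functions. They computed singularity spectra at selected resonant energies, for the perfect chain and for a chain with 2% of the barriers changed by 5%. In the imperfect chain they reported both decaying and nearly critical profiles. Their numerical study leaves open how the multifractality of the perfect chain is related to the length on which defects destroy it.

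Other work addresses parts of this question. Theorems of Furstenberg type give positive Lyapunov exponents for random perturbations of quasiperiodic and nonstationary backgrounds [10,11], without identifying their size here. Individual impurities in a Fibonacci chain were examined in [12,13]. For dense weak bond disorder, finite-size scaling indicates nonuniversal localization exponents [14]. On a constant background, the Lyapunov exponent is linear in the concentration of rare impurities [15].

Here we establish the relation. Suppose that the sum of $T^{-s}$ over all segments of a perfect chain of length $L$ grows as $L^{2\zeta(s)}$, where $T$ is the transmittance. For defects of mean zero, the Lyapunov exponent $\gamma$ satisfies
$$
\log\frac1\gamma\sim\max_{0\le s\le2}\frac{\log(1/c)+s\log(1/\varepsilon)}{\zeta(s)}\qquad(c\varepsilon\to0).\tag{1}
$$
For defects of fixed strength and any mean, including those of [9],
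$$
\gamma=\bigl(\zeta'(0+)+o(1)\bigr)\,c\log\frac1c\qquad(c\to0).\tag{2}
$$
Theorems 2 and 3 give versions of these laws that do not require $\zeta$ to exist.

Several of our tools are adapted from earlier work. The expansion of transfer matrices in Fibonacci digits is used in [3], and the insertion of connecting words follows Feng [16]. Lemma 3 is a finite-length analogue of a theorem of Furstenberg and Kifer [17]. Lower bounds through a unitary representation go back to [18,19].

## II. OUTLINE OF THE MODEL

Let $S_{-1}=B$, $S_0=A$ and $S_{j+1}=S_jS_{j-1}$. The length $F_j$ of $S_j$ is of order $\varphi^j$, where $\varphi=(1+\sqrt5)/2$. Let $\Gamma_n\in\{\Gamma_A,\Gamma_B\}$ follow the limiting word, with $\Gamma_A\neq\Gamma_B$. We consider
$$
-\psi''+\sum_n(\Gamma_n+\varepsilon b_n\xi_n)\,\delta(x-n)\psi=k^2\psi,\qquad 0<\varepsilon\le1 .
$$
All the $b_n$ and $\xi_n$ are independent. The variable $b_n$ equals 1 with probability $c\le1/2$, and 0 otherwise. The law of $\xi_n$ depends only on the letter at $n$, and $|\xi_n|$ is bounded above and away from zero. We call the defects *centered* if $\mathbb E\xi_n=0$. The defects of [9] correspond to $\xi_n=\Gamma_n$, $c=0.02$ and $\varepsilon=0.05$.

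A barrier of strength $\Gamma$ and the following free interval act on $(\psi,\psi'/k)$ by
$$
\begin{pmatrix}\cos k&\sin k\\-\sin k&\cos k\end{pmatrix}\begin{pmatrix}1&0\\ \Gamma/k&1\end{pmatrix}.
$$
Let $M(m,n)$ be the transfer matrix of barriers $m,\dots,n$ in the perfect chain. Their transmittance is
$$
T(m,n)=\frac4{2+\|M(m,n)\|_{HS}^2}\asymp\|M(m,n)\|^{-2}.
$$
With tildes for the imperfect chain, put
$$
\gamma=\lim_{N\to\infty}\frac1N\,\mathbb E\log\|\tilde M(1,N)\|=-\lim_{N\to\infty}\frac1{2N}\,\mathbb E\log\tilde T(1,N).
$$
The limit exists because every subadditive function on the factors of the Fibonacci word has a uniform mean [20]. The localization length is $1/\gamma$.

Let $M_j$ be the matrix of $S_j$, so that $M_{j+1}=M_{j-1}M_j$, and let $x_j=\frac12\operatorname{tr}M_j$. The points $p_j=(x_{j+1},x_j,x_{j-1})$ form an orbit of the trace map $(x,y,z)\mapsto(2xy-z,x,y)$. This map conserves
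$$
I=x^2+y^2+z^2-2xyz-1=\frac{(\Gamma_A-\Gamma_B)^2\sin^2k}{4k^2}.
$$
For $\sin k\neq0$ the perfect chain is equivalent to the lattice equation
$$
\psi_{n+1}+\psi_{n-1}=\Bigl(2\cos k+\Gamma_n\frac{\sin k}{k}\Bigr)\psi_n,\tag{3}
$$
and $E=k^2$ belongs to the spectrum exactly when the orbit is bounded [2,6].

**Throughout, we fix an energy with $\sin k\ne0$ and bounded orbit.** Then $I>0$. Constants, including those in $\lesssim$ and $\asymp$, may depend on this energy, on $\Gamma_A,\Gamma_B$ and on the bounds for $|\xi_n|$. They do not depend on $c$, $\varepsilon$, the level $j$ or the order $s\in[0,2]$.

## III. MULTIFRACTAL SCALING ANALYSIS OF THE TRANSMITTANCE

The moments in [9] are taken with one end of the chain fixed. Both ends of a stretch between defects are random, so we let both vary:
$$
Z(s,L)=\sum_{1\le m\le n\le L}T(m,n)^{-s},\qquad
\Theta(L)=\frac{2}{L(L+1)}\sum_{1\le m\le n\le L}\log\frac1{T(m,n)} .
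$$
To analyse these sums we choose a basis adapted to each level.

**Lemma 1.** *There are real matrices $H_j$ of determinant $\pm1$ such that*
$$
P_j=H_jM_jH_j^{-1},\qquad Q_j=H_jM_{j-1}H_j^{-1},\qquad H_jH_{j+1}^{-1}
$$
*are bounded in $j$. Up to basis changes by $\operatorname{diag}(\pm1,\pm1)$ at each level, these three matrices are continuous functions of $p_j$ on the closure of the orbit.*

*Proof.* Let $P,Q,PQ$ have half-traces $x,y,z$. The Fricke identity gives $\det(PQ-QP)=-4I$. Hence $P$ and $Q$ have no common eigenvector, and we can choose a basis in which $PQ-QP=\operatorname{diag}(2\sqrt I,-2\sqrt I)$. Since $\operatorname{tr}P(PQ-QP)=\operatorname{tr}Q(PQ-QP)=0$, in this basis
$$
P=\begin{pmatrix}x&\alpha\\ \beta&x\end{pmatrix},\qquad Q=\begin{pmatrix}y&\alpha'\\ \beta'&y\end{pmatrix},
$$
with
$$
\alpha\beta=x^2-1,\quad\alpha'\beta'=y^2-1,\quad\alpha\beta'=z-xy+\sqrt I,\quad\alpha'\beta=z-xy-\sqrt I .
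$$
A diagonal conjugation makes $\alpha^2+\alpha'^2=\beta^2+\beta'^2$. The square of this common value is $(x^2+y^2-2)^2+4I$. The four entries are therefore bounded, and the traces determine them continuously up to a common sign. Let $H_j$ bring $(M_j,M_{j-1})$ to this form.

The matrix $H_{j+1}H_j^{-1}$ conjugates the bounded pair $(Q_jP_j,P_j)$ to another bounded pair. If such conjugating matrices were unbounded, a normalized subsequence would converge to a matrix of rank one. Its kernel would be a common eigenvector of a limiting pair, contradicting $I>0$. Finally, only scalars commute with such a pair, so the conjugating matrix is unique up to sign. Boundedness and uniqueness give continuity. ∎

Each site $1\le n\le F_j$ has a unique expansion $n-1=\sum_{i<j}d_iF_i$, with $d_i\in\{0,1\}$ and no two adjacent ones. We call such digit strings admissible. Then $M(1,n-1)=M_0^{d_0}\cdots M_{j-1}^{d_{j-1}}$, and hence
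$$
g_n:=H_0M(1,n-1)H_j^{-1}=h_0(d_0)\cdots h_{j-1}(d_{j-1}),\qquad h_i(d)=P_i^dH_iH_{i+1}^{-1}.
$$
The factors $h_i(d)$ and their inverses are bounded. We will often use that $\|g^{-1}\|=\|g\|\ge1$ when $\det g=\pm1$.

The strings $0000$, $0100$ and $0010$ can be inserted between any two admissible strings. We call them *connectors*. At levels $i,\dots,i+3$ their matrices are
$$
K=(H_iH_{i+2}^{-1})\,G\,(H_{i+2}H_{i+4}^{-1}),\qquad G\in\{1,Q_{i+2},P_{i+2}\}.
$$
The pairs $(P_i,Q_i)$ lie in a compact set of pairs without common eigenvectors. So there is $\theta_0>0$ with the following property.

> **(C)** For every $v\ne0$, two of the three lines spanned by the vectors $Kv$ meet at an angle of at least $\theta_0$. The same holds for the vectors $K^{-1}v$.

In particular, for any $g$ and $v$ some connector satisfies $|gKv|\gtrsim\|g\|\,|v|$, and likewise with $K^{-1}$.

Let $Y_{i,n}(s)$ be the sum of $\|h_i(d_i)\cdots h_{i+n-1}(d_{i+n-1})\|^{2s}$ over admissible strings. Put $Y_j(s)=Y_{0,j}(s)=\sum_{n\le F_j}\|g_n\|^{2s}$.

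**Lemma 2.** *We have*
$$
Y_{i,n+n'}\asymp Y_{i,n}Y_{i+n,n'},\qquad F_n\le Y_{i,n}\le C^n,\qquad Z(s,F_j)\asymp Y_j(s)^2 .\tag{4}
$$

*Proof.* The middle bounds are immediate, and submultiplicativity gives the upper bound in the first relation. For its lower bound, remove four digits from the second string, which costs a bounded factor. Then join the two strings by a connector with $\|gKg'\|\gtrsim\|g\|\|g'\|$.

For $m\le n$ we have $T(m,n)^{-1}\asymp\|g_ng_m^{-1}\|^2$, and the right side is symmetric in $m,n$. If $v_m$ is the unit direction of the longest image of a unit vector under $g_m^{-1}$, then
$$
|g_nv_m|\,\|g_m\|\le\|g_ng_m^{-1}\|\le\|g_n\|\,\|g_m\|.\tag{5}
$$
Using a connector for the top four digits gives $\sum_n|g_nv|^{2s}\gtrsim Y_{j-4}\asymp Y_j$ for every unit $v$. Summing the $2s$-th power of (5) proves the last relation. ∎

Write $\langle\cdot\rangle$ for the average over $1\le n\le F_j$, and set $\chi_j=\langle\log\|g_n\|\rangle$.

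**Lemma 3.** *Uniformly in the unit vector $v$, each of $\log\|g_n\|$, $\log|g_nv|$ and $\log|g_n^{-1}v|$ differs from $\chi_j$ by $o(j)$ in mean absolute value. Moreover, there are numbers $\delta_N=o(N)$ such that, for $1\le N\le j$,*
$$
0\le\log\frac{Y_j(s)}{F_j}-2s\chi_j\le Cs\Bigl(\frac{j\delta_N}N+N\Bigr)+Cs^2Nj .\tag{6}
$$

*Proof.* The digits of a uniform site form a Markov chain in either direction. We read them downward when computing $g_nv$, and upward, with inverse matrices, when computing $g_n^{-1}v$. Given the digits already read, each connector occurs next with probability at least $1/8$, because four digits have at most eight fillings. The law of the subsequent digits is the same after each connector.

Define the deficit
$$
D(g,v)=\log\|g\|-\log\frac{|gv|}{|v|}\ge0 .
$$
It satisfies $D(g'g,v)\le D(g,v)+D(g',gv)$. Let $\delta_N\le CN$ be the supremum of the conditional mean deficit of a window of $N$ consecutive digits. The supremum is over $j$, the position and direction of the window, the preceding digits and $v$.

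Fix $m$ and put $N'=\lfloor(N-4)/m\rfloor$. Split a window of length $N$ into four initial digits, $m$ windows of length $N'$, and fewer than $m$ further digits. The deficit of the part after the initial digits is at most
$$
m\delta_{N'}+R+Cm,
$$
where $R$ is a sum of $m$ martingale differences bounded by $CN'$. Thus $R$ has mean zero and mean absolute value at most $CN'\sqrt m$.

By (C), two connectors send $v$ to lines separated by at least $\theta_0$. For any continuation, the deficit of one of these two vectors is at most $C$. The sum of their two mean deficits is therefore at most $m\delta_{N'}+CN'\sqrt m+Cm$. Each of the two connectors has probability at least $1/8$, so
$$
\delta_N\le\tfrac78\,m\delta_{N'}+CN'\sqrt m+Cm .
$$
Hence $\delta=\limsup\delta_N/N$ satisfies $\delta\le\frac78\delta+C/\sqrt m$ for every $m$. This proves $\delta_N=o(N)$.

It remains to show that $\log\|g_n\|$ is concentrated. Divide the $j$ digits into windows of length $N$ and one shorter window. Let $V$ be the sum of the logarithms of the norms of the window products. Then $V\ge\log\|g_n\|$, and $V-\log|g_nv|$ is the sum of the window deficits. Therefore
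$$
\langle V-\log\|g_n\|\rangle\le j\delta_N/N+CN .
$$
The next digit is zero with probability at least $1/2$, whatever the present digit. Two copies of the chain can thus be coupled to agree after a time with geometric tails. Consequently, revealing one window changes the conditional mean of $V$ by at most $CN$. This gives
$$
\operatorname{Var}V\le CNj,\qquad\log\langle e^{2sV}\rangle\le2s\langle V\rangle+Cs^2Nj,
$$
the second bound by Azuma's inequality. Taking $N\asymp\sqrt j$ proves the first assertion. The second bound and Jensen's inequality give (6). ∎

To describe the effect of a defect, let $e_2=(0,1)^{\mathsf T}$ and put
$$
w_n=g_n^{-1}H_0e_2,\qquad r_n=\min(1,\varepsilon|w_n|^2).
$$
For $p=1,2$ define
$$
W_j^{(p)}=c\sum_{n\le F_j}r_n^p,\qquad R_j^{(p)}=\min_{0\le s\le p}c\,\varepsilon^sY_j(s).
$$

**Lemma 4.** *We have $W_{j+1}^{(p)}\asymp W_j^{(p)}$ and*
$$
e^{-Cj^{2/3}}R_j^{(p)}\lesssim W_j^{(p)}\lesssim R_j^{(p)}.\tag{7}
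$$
*For $j\ge4$ and any line $u$, the sites with $\angle(w_n,u)\ge\theta_0/2$ carry at least a fixed fraction of $W_j^{(2)}$.*

*Proof.* Adding a top digit applies a bounded matrix to $w_n$, and the digit zero is always allowed. This proves the first claim. The last claim follows by applying (C) to the top four digits and using $W^{(2)}_{j-4}\asymp W_j^{(2)}$. The upper bound in (7) follows from $\min(1,x)^p\le x^s$ for $0\le s\le p$.

For the lower bound take $N=\lceil j^{1/3}\rceil$ and $m=\lfloor j/(N+4)\rfloor$. Starting from the bottom, lay out $m$ windows of length $N$, each preceded by four places for a connector. Set the remaining digits to zero.

Choose any admissible strings in the windows, with matrices $g^{(1)},\dots,g^{(m)}$. By (C), the connectors can be chosen successively so that
$$
|w_n|\ge C^{-m-N}\prod_i\|g^{(i)}\|.
$$
Different choices of strings give different sites. With $y=\log\varepsilon+2\sum_i\log\|g^{(i)}\|$, we obtain
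$$
W_j^{(p)}\ge c\,C^{-m-N}\sum\min(1,e^y)^p,\qquad \Phi(s):=\sum e^{sy}\ge C^{-m-N}\varepsilon^sY_j(s).
$$
Both sums run over all choices of strings.

Let $s_*$ minimize $\Phi$ on $[0,p]$, and give each choice the probability $e^{s_*y}/\Phi(s_*)$. The windows are independent under this measure, so $y$ has variance at most $CmN^2$. Its mean $\bar y$ satisfies $s_*\bar y_+=(p-s_*)\bar y_-=0$ by minimality. Jensen's inequality now gives
$$
\sum\min(1,e^y)^p=\Phi(s_*)\,\mathbb E_*\,e^{-s_*y_+-(p-s_*)y_-}\ge\Phi(s_*)\,e^{-CN\sqrt m}.
$$
Since $m+N+N\sqrt m\lesssim j^{2/3}$, this proves (7). ∎

Finally, for a line $\theta$ with unit vector $v_\theta$, set
$$
(\Pi(g)f)(\theta)=|g^{-1}v_\theta|^{-1}f(g^{-1}\theta).
$$
This is a unitary representation on $L^2$ of the projective line. The measure $|\Pi(g)f|^2d\theta$ is the image of $|f|^2d\theta$ under $g$. Testing on the constant function gives $\mathbb E\|g\|^{-1}\le\|\mathbb E\Pi(g)\|$ for a random matrix $g$. By Jensen's inequality,
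$$
\mathbb E\log\|g\|\ge-\log\|\mathbb E\,\Pi(g)\|.\tag{8}
$$

## IV. RESULTS AND DISCUSSION

### A. Results for the perfect chain

Call the energy *regular* if the measures $j^{-1}\sum_{i<j}\delta_{p_i}$ converge weakly to a measure $\mu$. The *six-cycle* consists of the six points of the surface $I=\text{const}$ at which two coordinates vanish.

**Theorem 1.**

*(a) The mean of $|\log T(m,n)+\Theta(L)|$ over $1\le m\le n\le L$ is $o(\log L)$.*

*(b) At a regular energy the limit*
$$
\zeta(s)=\lim_{L\to\infty}\frac{\log Z(s,L)}{2\log L}
$$
*exists uniformly on $[0,2]$. It is convex and $\zeta(0)=1$. With $\kappa=\zeta'(0+)$, we have $\Theta(L)/\log L\to2\kappa$.*

*(c) At a regular energy, $\kappa>0$ unless $\mu$ is carried by the six-cycle. In that case $\kappa=0$ and*
$$
\zeta(s)=\frac{\operatorname{arcsinh}\bigl(2\cosh^2 s\eta\bigr)}{3\log\varphi},\qquad\sinh^2\eta=I .\tag{9}
$$

*Proof.* (a) By (5) and Lemma 3, $-\log T(m,n)=4\chi_j+o(j)$ in mean absolute value over $m\le n\le F_j$. The same holds over $m\le n\le L$ whenever $1\le F_j/L=O(1)$, because the uniform measure on these pairs has bounded density. This proves (a). Applied to neighbouring levels, it also shows that
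$$
\Theta(L)=4\chi_j+o(j)\qquad\text{whenever }L\asymp F_j .\tag{10}
$$

(b) Apply (4) to windows of length $N$ and average over their offset:
$$
\log Y_j=\frac1N\sum_{i<j}\log Y_{i,N}+O(j/N+N).
$$
By Lemma 1, $\log Y_{i,N}$ is a continuous function of $p_i$. Letting $j\to\infty$ and then $N\to\infty$ shows that $j^{-1}\log Y_j$ has a limit depending only on $\mu$.

These functions of $s$ are convex and uniformly Lipschitz. Together with (4) and the monotonicity of $Z$ in $L$, this gives the assertions about $\zeta$. Now divide (6) by $sj\log\varphi$, and let $j\to\infty$, $s\to0$ and $N\to\infty$, in that order. We get $2\chi_j/(j\log\varphi)\to\kappa$, and (10) completes (b).

(c) For pairs $(P,Q)$ of Lemma 1 whose traces stay away from the six-cycle, we claim that
$$
\bigl\|\tfrac13(1+\Pi(P)+\Pi(Q))\bigr\|\le1-\delta\tag{11}
$$
for some $\delta>0$. Otherwise there are almost invariant unit vectors $f$. A weak limit of the measures $|f|^2d\theta$ is then invariant under a limiting pair.

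By Furstenberg's lemma [21], a subgroup of $SL_2(\mathbb R)$ preserving a probability measure on lines is relatively compact or preserves a set of one or two lines. Relative compactness or an invariant line would force $I=0$. If the group permutes two lines, then two of $P,Q,PQ$ exchange them and have zero trace. This is the six-cycle, so (11) holds.

If $\mu$ is not carried by the six-cycle, (11) holds with a common $\delta$ at a positive proportion of levels. Divide the digits into windows of length four, with an offset such that at least a fixed fraction of the pairs $(P_{i+2},Q_{i+2})$ attached to the windows satisfy (11).

Condition on the end digits of all windows and on the leftover digits. The windows are then independent. A window with both ends zero is uniform on the three connectors, and this event has probability at least $3/8$. Applying (8) conditionally gives $\chi_j\gtrsim j$ for large $j$, so $\kappa>0$.

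It remains to prove (9). By (4), all six points of the cycle give the same growth rate. We may therefore start from a pair $(M_0,M_{-1})=(P,Q)$ in the form of Lemma 1 with $x=y=0$. Both matrices are antidiagonal, $P^2=Q^2=-1$, and $PQ$ has eigenvalues of modulus $e^{\pm\eta}$. Moreover $(M_3,M_2)=(\pm P,PQP)$. Up to signs, conjugation by $P$ restores the original pair, so the $H_j$ stay bounded by the argument of Lemma 1.

For $s>0$, consider the span of $|v_1|^{2s}$ and $|v_2|^{2s}$. Composition with $P$ and $Q$ defines involutions $\mathsf P,\mathsf Q$ on it, and
$$
\mathsf{PQ}+\mathsf{QP}=t:=2\cosh2s\eta .
$$
If $q_0,q_{-1}$ have positive coefficients and $q_{j+1}=q_j+q_{j-1}\circ M_j$, then the size of $q_j$ is comparable to $Y_j(s)$. Three steps of this recursion, followed by composition with $P$, send $(q_A,q_B)=(q_0,q_{-1})$ to
$$
q_B'=q_B+(\mathsf P+\mathsf Q)q_A,\qquad q_A'=q_B'+\mathsf{QP}q_A+\mathsf Qq_B .
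$$
Take $f$ with positive coefficients and $\mathsf Qf=f$. Substitution shows that $\bigl((\omega-1)f,(\mathsf P+\mathsf Q)f\bigr)$ is a positive eigenvector with eigenvalue $\omega>1$, where
$$
\omega-\omega^{-1}=2+t=4\cosh^2s\eta .
$$
Thus $Y_j(s)\asymp\omega^{j/3}$. This gives (9), and hence $\kappa=0$. ∎

The same eigenvalue occurs in the exact zero-energy solution of the hopping model [7,8].

Both cases of (c) occur. If $k$ and $\Gamma_A-\Gamma_B$ are fixed, varying $\Gamma_B$ sweeps the energy of the lattice model (3). Its line of initial conditions meets transversally the stable manifolds of a transitive hyperbolic set. Its density of states is the projection along these manifolds of the measure of maximal entropy [4,5].

Almost every lattice energy, with respect to the density of states, is therefore regular with $\kappa>0$. A dense subset of the lattice spectrum has orbits converging to the six-cycle.

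### B. Results for the imperfect chain

For $p=1,2$ define a length using only the perfect chain:
$$
\ell_p=\min\bigl\{L:\ c^2\varepsilon^{2s}Z(s,L)\ge1\text{ for all }0\le s\le p\bigr\}.
$$
Then $\ell_1\le\ell_2$, and both diverge as $c\varepsilon\to0$. The next two theorems do not assume regularity.

**Theorem 2.** *If $c\varepsilon$ is sufficiently small and the defects are centered, then*
$$
|\log(\gamma\ell_2)|\le C(\log\ell_2)^{2/3}.
$$
*For arbitrary defects the same bound holds with $C\log(\ell_2/\ell_1)$ added to the right side.*

**Theorem 3.** *For arbitrary defects, as $c\to0$ and uniformly in $0<\varepsilon\le1$,*
$$
\gamma=c\left[\Bigl(\tfrac12\Theta(\lfloor1/c\rfloor)-\log\tfrac1\varepsilon\Bigr)_++o\Bigl(\log\tfrac1c\Bigr)\right].
$$

Both proofs divide the chain into blocks $S_j$ and $S_{j-1}$, each of which has positive frequency. Since $S_{j-1}$ is a prefix of $S_j$, in the basis $H_j$ their imperfect matrices have the laws of $P_jX_{F_j}$ and $Q_jX_{F_{j-1}}$. Here
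$$
X_n=U_n\cdots U_1,\qquad U_nv=v+t_n\det(v,w_n)\,w_n,\qquad t_n=(\det H_j)\,\frac{\varepsilon b_n\xi_n}{k}.
$$
Different blocks are independent.

*Proof of Theorem 2.* Take $p=2$ for centered defects and $p=1$ otherwise.

*Choice of level.* Fix a small constant $\sigma\le1$, to be specified below. By (4), for $n\ge0$,
$$
\varphi^n\lesssim R_{j+n}^{(p)}/R_j^{(p)}\lesssim C^n.\tag{12}
$$
Hence $W_j^{(p)}\to\infty$ by (7). Also $W^{(p)}_j\lesssim C^jc\varepsilon$. For small $c\varepsilon$, Lemma 4 therefore provides a large $j$ with
$$
\sigma/C\le W:=W_j^{(p)}\le\sigma .
$$
Equations (4), (7) and (12) give
$$
\log\ell_p=j\log\varphi+O(j^{2/3}).\tag{13}
$$

*Upper bound.* Call a site strong if $\varepsilon|w_n|^2>1$, and weak otherwise. The expected number of strong defects in a block is at most $W$.

Let $X'$ be the ordered product of the $U_n$ over the weak sites of any interval in the block. Then
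$$
\mathbb E\|X'-1\|^p\lesssim W .
$$
For $p=1$ this follows by expanding the product. For $p=2$ the partial products form a martingale, and their mean squared Hilbert–Schmidt norm increases by a factor at most $1+Ccr_n^2$ at site $n$. In particular, for $n\le F_j$ and $0<\delta<1$,
$$
\mathbb P(\|X_n-1\|>\delta)\lesssim W/\delta^p.\tag{14}
$$

Condition on the strong defects. Each contributes at most $Cj$ to $\log\|X_n\|$, and each intervening weak product contributes at most $C$ on average. Subadditivity over blocks gives
$$
\gamma\lesssim j\varphi^{-j}.\tag{15}
$$

*Lower bound.* For $\|f\|\le1$ put
$$
J(f,w)=\int\sin^2\angle(\theta,w)\,|f(\theta)|^2d\theta .
$$
We first show that, when $b_n=1$,
$$
\|\Pi(U_n)f-f\|\gtrsim r_nJ(f,w_n).\tag{16}
$$
Choose the angular coordinate $\theta\in(-\pi/2,\pi/2)$ with $w_n$ at the endpoints. Then $U_n$ sends $\tan\theta$ to $\tan\theta+\tau$, where $|\tau|\asymp\varepsilon|w_n|^2$. Every angle moves in the same direction, by at least $\frac13\min(1,|\tau|)\cos^2\theta$. Hence
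$$
\tfrac13\min(1,|\tau|)J(f,w_n)\le\Bigl|\int\theta\,\bigl(|\Pi(U_n)f|^2-|f|^2\bigr)d\theta\Bigr|\le\pi\|\Pi(U_n)f-f\|,
$$
which is (16).

Now fix a unit vector $f$. Put $f_n=\mathbb E\Pi(X_n)f$ and $\Delta=1-\|f_{F_j}\|^2$. The loss $\|f_{n-1}\|^2-\|f_n\|^2$ is the variance of $\Pi(U_n)f_{n-1}$. It is at least $c(1-c)$ times the mean of $\|\Pi(U_n)f_{n-1}-f_{n-1}\|^2$ given $b_n=1$. Summing and using (16),
$$
\Delta\gtrsim c\sum_{n\le F_j}r_n^2\,J(f_{n-1},w_n)^2.\tag{17}
$$
We also have $\mathbb E\|\Pi(X_n)f-f_n\|^2=1-\|f_n\|^2\le\Delta$. With (14) this gives, for all $n$ and $w$,
$$
|J(f_n,w)-J(f,w)|\le2\sqrt\Delta+C(\delta+\sigma/\delta^p).\tag{18}
$$

Let $a=\frac14\sin^2(\theta_0/2)$. Since $\sin^2\angle(w,w')\le2J(f,w)+2J(f,w')$, all lines with $J(f,w)<a$ lie within angle $\theta_0/2$ of one line. By Lemma 4, the sites with $J(f,w_n)\ge a$ carry a fixed fraction of $W_j^{(2)}$.

Choose $\delta$, and then $\sigma$, so that the last term in (18) is at most $a/4$. If $2\sqrt\Delta\le a/4$, then (17) and (18) give $\Delta\gtrsim W_j^{(2)}$. Otherwise the same conclusion holds because $W_j^{(2)}\le1$. Thus
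$$
\|\mathbb E\Pi(P_jX_{F_j})\|\le1-W_j^{(2)}/C .
$$
The averaged operator of the other block has norm at most one. Independence of the blocks and (8) yield
$$
\gamma\gtrsim W_j^{(2)}\varphi^{-j}.\tag{19}
$$

For centered defects $W_j^{(2)}\asymp1$, so (13), (15) and (19) prove the theorem.

For arbitrary defects, $R^{(2)}_i\gtrsim1$ at the first level $i$ with $F_i\ge\ell_2$. Equations (7), (12) and (13) then give
$$
W_j^{(2)}\gtrsim(\ell_1/\ell_2)^Ce^{-Cj^{2/3}},
$$
and the remaining assertion follows in the same way. ∎

*Proof of Theorem 3.* Fix a small $\rho>0$ and choose $j$ with $F_j\le\rho/c<F_{j+1}$. Put
$$
\Lambda=\bigl(2\chi_j-\log(1/\varepsilon)\bigr)_+ .
$$
By (10), it suffices to compare $\gamma/c$ with $\Lambda$. Let $F$ be either block length. Lemma 3 applies to a uniform site in either block, since $F\asymp F_j$.

Submultiplicativity bounds the mean logarithmic norm of a block by
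$$
C+c\sum_{n\le F}\log(1+C\varepsilon\|g_n\|^2)\le C+cF(\Lambda+o(j)).
$$
Therefore $\gamma/c\le\Lambda+o(j)+C/\rho$.

For the lower bound, Lemma 3 provides $r=o(j)$, with $r\to\infty$, having the following property. For each unit $v$, the numbers $\log\|g_n\|$, $\log|g_nv|$ and $\log|w_n|$ are all within $r$ of $\chi_j$, except at a fraction $o(1)$ of the sites. This fraction is small uniformly in $v$.

If $\Lambda\le10r$, the desired lower bound follows from $\gamma\ge0$. So assume $\Lambda>10r$, and hence $\chi_j>5r$.

At a nonexceptional site, $v$ has a component $\gtrsim e^{-2r}$ along the most expanded direction of $g_n$. The same is true of $H_0e_2$ for $g_n^{-1}$. The singular value decomposition gives
$$
|\det(v,w_n)|=|\det(g_nv,H_0e_2)|\ge C^{-1}e^{-4r}\|g_n\|-C\|g_n\|^{-1}\gtrsim e^{\chi_j-5r}.
$$
If this site carries a defect, then for large $j$
$$
|U_nv|\ge|t_n|\,|\det(v,w_n)|\,|w_n|-1\ge e^{\Lambda-7r}.
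$$
At an exceptional site we still have $\log|U_nv|\ge-Cj$.

A block contains exactly one defect with probability $cF(1+O(\rho))$, and its position is then uniform. With $\nu\ge2$ defects we have $\log|X_Fv|\ge-Cj\nu$, and $\mathbb E[\nu;\nu\ge2]\le(cF)^2$. With no defect, $X_F=1$.

Since $P_j$ and $Q_j$ are bounded, the mean logarithmic expansion of any vector across the block is at least
$$
cF\bigl(\Lambda-o(j)-C\rho j\bigr)-C .
$$
Apply this to each block, conditionally on the preceding blocks. We obtain
$$
\gamma/c\ge\Lambda-o(j)-C\rho j-C/\rho .
$$
Letting $c\to0$ and then $\rho\to0$ completes the proof. ∎

At a regular energy, $Z(s,L)=L^{2\zeta(s)+o(1)}$ uniformly in $s$. Theorem 2 then gives (1) for centered defects. It also gives (1) for arbitrary defects whenever the maximum is attained in $[0,1]$. Theorems 3 and 1(b) give (2).

To interpret (1), put $\varepsilon=c^b$ and maximize $(1+bs)/\zeta(s)$. Convexity of $\zeta$ leaves three possibilities.

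1. If $b\le\kappa$, the maximum is at $s=0$. For $b<\kappa$ a typical defect is a strong scatterer, and Theorem 3 gives $\gamma\sim(\kappa-b)\,c\log(1/c)$.

2. If $b\,\zeta(2)\ge(1+2b)\,\zeta'(2-)$, the maximum is at $s=2$. The variance of the disorder controls localization, and $\gamma=(c\varepsilon^2)^{1/\zeta(2)+o(1)}$.

3. Otherwise the maximum is at an interior order $s$, which depends on $b$. This is the regime of rare sites where the solutions are large. By (9), it occurs for all sufficiently small $b>0$ at six-cycle energies.

At a six-cycle energy, centered defects of fixed concentration have, by (1) and (9), the explicit exponent
$$
\lim_{\varepsilon\to0}\frac{\log\gamma}{\log\varepsilon}=\frac2{\zeta(2)}=\frac{6\log\varphi}{\operatorname{arcsinh}\bigl(2(1+2I)^2\bigr)}<2 .
$$

## V. CONCLUSION

The multifractal moments of the perfect chain determine how quickly defects localize it. At the energies considered, any sufficiently weak or dilute disorder of the type in [9] gives exponential decay of the typical transmittance. A nearly critical profile at such an energy can therefore only be a finite-size effect. In the dilute limit at fixed strength, the logarithmic resistances of the clean stretches add to leading order. When $\kappa>0$ this produces a $c\log(1/c)$ law whose coefficient does not depend on the defects. Through (3), the results also apply to the lattice Fibonacci Hamiltonian with on-site impurities.

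We have not treated energies in gaps or the points $\sin k=0$. For noncentered defects with $\ell_2\gg\ell_1$, the mean shift of the barriers matters and Theorem 2 gives only bounds. When $\kappa=0$, our theorems give $\gamma=c^{1+o(1)}$ and $\gamma=o(c\log(1/c))$ at fixed strength, and the precise leading term remains open.
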